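\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[Torsion subgroups as relative Brauer groups]{Torsion subgroups of Brauer groups as relative Brauer groups}
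\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aljadeff and Sonn asked when the $n$-torsion of the Brauer group of a field is the relative Brauer group of an algebraic extension. For global fields this is known to be always the case. We prove it, for odd $n$ prime to the characteristic, for $\dbQ(t)$, and more generally for the function field of a curve over a global field whose Tate--Shafarevich group has no $n$-torsion. In contrast with global fields, the extension cannot in general be abelian.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $n$ a positive integer. We write ${}_n\Br(K)$ for the $n$-torsion subgroup of the Brauer group of $K$, and $\Br(L/K)$ for the group of classes split by an extension $L$. A subgroup of $\Br(K)$ is an \textsl{algebraic relative Brauer group} if it equals $\Br(L/K)$ for some algebraic extension $L/K$. Aljadeff and Sonn \cite{AS} raised the following question:

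\smallskip
{\it Is ${}_n\Br(K)$ an algebraic relative Brauer group?}
\smallskip

Transcendental extensions would make this easy, by means of Severi--Brauer varieties. An algebraic extension which splits a given algebra usually splits infinitely many others as well (compare \cite{FKS}), and one has to keep the exponents of all of them under control. The following answers are known:
\begin{enumerate}
\item[(i)] yes, if $K=\dbQ$ and $n$ is squarefree \cite{AS};
\item[(ii)] no, for $n=2$ and a certain two-dimensional local field \cite{AS};
\item[(iii)] yes, if $K$ is a global field and $n$ is arbitrary \cite{KS03}, \cite{KS06}, \cite{PSW}.
\end{enumerate}
The proofs of (iii) use class field theory to construct an abelian extension of local degree $n$ at every finite place.

After the global fields, the next finitely generated fields are those of Kronecker dimension two. They are the function fields of smooth projective geometrically connected curves $C$ over global fields $k$. For such a curve put
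\[
\Sha(C)=\Ker\Bigl(\Br(C)\to\prod_v\Br(C_{k_v})\Bigr),
\]
where $v$ runs over the places of $k$. If $C$ has a rational point, then away from the characteristic this is the Tate--Shafarevich group of its Jacobian.

\begin{mainthm}
Let $K$ be a field and $n$ an odd integer prime to $\chr K$. Assume that we are in one of the following situations:
\begin{enumerate}
\item[(1)] $K=k(C)$ for a curve $C$ over a global field $k$ as above, and $B=\Sha(C)$;
\item[(2)] $K=k(X)$ for a smooth integral variety $X$ over any field $k$, and $B=\Br(X)$.
\end{enumerate}
Then there is a separable algebraic extension $L/K$ with
\[
{}_n\Br(K)\subseteq\Br(L/K)\qquad\text{and}\qquad n\cdot\Br(L/K)\subseteq B.
\]
If $B$ has no nonzero element killed by $n$, then $\Br(L/K)={}_n\Br(K)$.
\end{mainthm}

In particular, the question has a positive answer for $\dbQ(t)$ and all odd $n$. The same holds for $k(t)$ with $k$ any global field, and for $\dbC(x,y)$ (Example \ref{examples}). We know of no earlier published result for these fields. Our answer in dimension two is not complete: we do not treat even $n$, and when $\Sha(C)$ has $n$-torsion we obtain only the two inclusions.

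The construction used for global fields cannot be extended. If $k$ is a number field containing the $p^2$-th roots of unity, then no abelian extension of $k(t)$ has relative Brauer group ${}_p\Br(k(t))$ (Proposition \ref{no abelian}). Ramification is the obstacle, and we avoid it by using extensions which need not be Galois. We show that a division algebra of odd prime degree has a maximal subfield with an unramified place above \textsl{every} valuation in a given family (Proposition \ref{subfield}). Composita of such subfields retain this property, and their local degrees at the unramified places are bounded in a suitable sense (\S\ref{levels}).

\section{Preliminaries on valuations}

In \S\S2--4, $p$ is an odd prime and $K$ is a field of characteristic $\neq p$, with separable closure $K^\sep$ and absolute Galois group $G_K$. Discrete valuations have rank one and are normalized. For such a valuation $w$ we denote by $K_w$ the completion and by $K_w^\nr$ its maximal unramified extension. We fix an embedding $K^\sep\subseteq K_w^\sep$, and let $I_w\subseteq D_w\subseteq G_K$ be the inertia and decomposition groups.

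\begin{defin}
A set $V$ of discrete valuations on $K$ is \textsl{admissible} if
\begin{enumerate}
\item[(a)] each element of $K^\times$ is a unit at all but finitely many $w\in V$;
\item[(b)] the residue field of each $w\in V$ is finite or has characteristic $\neq p$.
\end{enumerate}
\end{defin}

The extensions of these valuations to a finite separable extension of $K$ again form an admissible set.

Suppose that $\beta\in\Br(K)$ is split by $K_w^\nr$. Its image in $\Br(K_w)$ then lies in $H^2(D_w/I_w,(K_w^\nr)^\times)$, and applying the valuation gives the \textsl{residue}
\[
\partial_w\beta\in H^2(D_w/I_w,\dbZ)=\Hom(D_w/I_w,\dbQ/\dbZ).
\]
It commutes with restriction to unramified extensions of $K_w$. We say that $\beta$ is \textsl{unramified at $w$} if it is split by $K_w^\nr$ and $\partial_w\beta=0$. When the residue field is finite, this means that $\beta$ is split by $K_w$ \cite[Ch.\ XII--XIII]{Serre}.

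We shall use the following two theorems.

\begin{thm}[Purity; see {\cite[\S3.7]{CTS}}]
\label{purity}
Let $X$ be a regular integral noetherian scheme with function field $K$, on which $p$ is invertible. A class in $\Br(K)$ of $p$-power order which is unramified at all points of codimension one lies in $\Br(X)$.
\end{thm}

\begin{thm}[Merkurjev \cite{Merkurjev}]
\label{generation}
For every field $E$, the group ${}_p\Br(E)$ is generated by the classes of central division $E$-algebras of degree $p$.
\end{thm}

No roots of unity are assumed in Theorem \ref{generation}, and the generating algebras are not claimed to be cyclic.

\section{Maximal subfields with an unramified place}

Let $A$ be a central division $K$-algebra of degree $p$, and put $A_w=A\otimes_KK_w$. Call $x\in A_w$ \textsl{good at $w$} if its reduced characteristic polynomial has a simple root in $K_w^\nr$. The good elements are stable under multiplication by $K_w^\times$. They form an open subset of $A_w$, by Hensel's lemma in the finite unramified extension containing the root.

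\begin{lem}
\label{local}
If the residue field $\kappa$ of $w$ is finite or has characteristic $\neq p$, then $A_w$ contains a good element.
\end{lem}

\begin{proof}
If $A_w$ is split, take a diagonal matrix with distinct entries. Otherwise $A_w$ is a division algebra, and $w$ extends to it by $x\mapsto w(\Nrd(x))/p$. So its ramification index $e$ divides $p$. Since $K_w$ is complete and $w$ is discrete, the residue algebra has dimension $p^2/e>1$ over $\kappa$. Choose an integral $x\in A_w$ whose residue class is not in $\kappa$. Then $K_w(x)/K_w$ has degree $p$ and residue degree $p$. The residue extension is separable by our assumption on $\kappa$. Hence $K_w(x)/K_w$ is unramified, and $x$ is good.
\end{proof}

The next proof moves along a line which misses a subset of codimension two. This device is familiar from strong approximation for open subsets of affine space; see, e.g., \cite{CaoXu}.

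\begin{prop}
\label{subfield}
Let $V$ be an admissible set of valuations on $K$. Then there is $x\in A\setminus K$ which is good at every $w\in V$. Thus the maximal subfield $K(x)$ of $A$ embeds over $K$ in $K_w^\nr$ for every $w\in V$.
\end{prop}

\begin{proof}
Let $f=T^p+s_1T^{p-1}+\cdots+s_p$ be the generic monic polynomial, and let $R_1,\ldots,R_p\in\dbZ[s_1,\ldots,s_p]$ be the coefficients of the remainder of $(f')^p$ on division by $f$. They are homogeneous when $s_i$ is given weight $i$. A monic polynomial of degree $p$ over any field has no simple root in the algebraic closure if and only if all the $R_j$ vanish at its coefficients.

For $x\in A$ let $s_i(x)$ be the coefficients of its reduced characteristic polynomial, and put $F_j(x)=R_j(s_1(x),\ldots,s_p(x))$. The $s_i$ and the $F_j$ are homogeneous polynomial functions on $A$. A simple root over the residue field is separable, so Hensel's lemma shows:
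\begin{equation}
\label{criterion}
\begin{gathered}
\text{if all $s_i(x)$ are integral at $w$ and some $F_j(x)$ is a unit at $w$,}\\
\text{then $x$ is good at $w$.}
\end{gathered}
\end{equation}

Let $\bar K$ be an algebraic closure of $K$, and let $Z\subseteq A\otimes_K\bar K\cong M_p(\bar K)$ be the cone of common zeros of the $F_j$. A polynomial of degree $p$ without simple roots has at most $(p-1)/2$ distinct roots. These polynomials therefore form a set of dimension at most $(p-1)/2$, which is $\leq p-2$ because $p\geq3$. The matrices with a given characteristic polynomial form a variety of dimension $p^2-p$. Hence $Z$ has codimension at least $2$. It contains the scalars.

Choose $x_0\in A\setminus K$. Its reduced characteristic polynomial is irreducible and separable, so $x_0\notin Z$. By (\ref{criterion}), $x_0$ is good at all $w\in V$ outside a finite set $S_0$. The set $Z+\bar Kx_0$ has codimension at least $1$. By Lemma \ref{local} and weak approximation, we may therefore choose $x_1\in A$ outside this set and good at every $w\in S_0$. We now have:
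\begin{enumerate}
\item[(a)] at every $w\in V$, at least one of $x_0,x_1$ is good;
\item[(b)] $\lambda x_0+\mu x_1\notin Z$ for all $(\lambda,\mu)\in\bar K^2\setminus\{0\}$.
\end{enumerate}

By (b) and the Nullstellensatz there are identities
\[
\lambda^N=\sum_jP_j\cdot F_j(\lambda x_0+\mu x_1),\qquad
\mu^N=\sum_jQ_j\cdot F_j(\lambda x_0+\mu x_1),
\]
with $P_j,Q_j\in K[\lambda,\mu]$. Let $S_1$ be the finite set of all $w\in V$ at which some coefficient of the polynomials $P_j$, $Q_j$, $s_i(\lambda x_0+\mu x_1)$ is not integral.

Take $w\in V\setminus S_1$ and $(\lambda,\mu)\in K^2\setminus\{0\}$. We claim that $\lambda x_0+\mu x_1$ is good at $w$. After scaling we may assume that $\lambda,\mu$ are integral at $w$ and that one of them is a unit. The identities then show that some $F_j(\lambda x_0+\mu x_1)$ is a unit, and (\ref{criterion}) applies.

Finally, use weak approximation to choose $(\lambda,\mu)\in K^2\setminus\{0\}$ which, at each $w\in S_1$, is close to $(1,0)$ if $x_0$ is good at $w$, and close to $(0,1)$ otherwise. By (a) and the openness of the good sets, $x=\lambda x_0+\mu x_1$ is good at every $w\in S_1$, and hence at every $w\in V$. By (b), it is not a scalar.
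\end{proof}

\section{Extensions of bounded level}
\label{levels}

We fix an admissible set $V$ of valuations on $K$. By a \textsl{$p$-element} of a profinite group we mean an element generating a pro-$p$ subgroup.

\begin{defin}
A separable algebraic extension $E/K$ has \textsl{level $s$} if, for every $w\in V$ and every $p$-element $g\in D_w$, there is a $K$-embedding $\varphi\colon E\to K^\sep$ whose image is fixed pointwise by $I_w$ and by $g^{p^s}$.
\end{defin}

The embedding may depend on $w$ and $g$. The field $K$ itself has level $0$.

\begin{prop}
\label{step}
If $E/K$ has level $s$, then there is an extension $E'/E$ such that:
\begin{enumerate}
\item[(a)] $E'$ is a union of finite separable extensions of $E$ of $p$-power degree;
\item[(b)] $E'$ splits ${}_p\Br(E)$;
\item[(c)] $E'/K$ has level $s+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(D_i)_{i\in\mathcal I}$ represent the isomorphism classes of central division $E$-algebras of degree $p$. Write $D_i=A_i\otimes_{K_i}E$, where $K_i/K$ is a finite subextension of $E/K$ and $A_i$ is a central division $K_i$-algebra. Apply Proposition \ref{subfield} to $A_i$ and the set of all extensions to $K_i$ of the valuations in $V$. Let $M_i\subseteq A_i$ be the resulting maximal subfield.

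By Zorn's lemma there is a maximal subset $\mathcal J\subseteq\mathcal I$ such that the tensor product over $E$
\[
E'=\bigotimes_{i\in\mathcal J}\,(M_i\otimes_{K_i}E)
\]
is a field. Then (a) holds.

For $i\in\mathcal J$ the field $E'$ contains $M_i$, so it splits $D_i$. Suppose that $i\notin\mathcal J$ and that $E'$ does not split $D_i$. As $D_i$ has prime degree, $D_i\otimes_EE'$ is a division algebra. Its subalgebra $M_i\otimes_{K_i}E'$ is then a field, contrary to the maximality of $\mathcal J$. So $E'$ splits every $D_i$, and (b) follows from Theorem \ref{generation}.

To prove (c), take $w\in V$ and a $p$-element $g\in D_w$. Choose $\varphi\colon E\to K^\sep$ with image fixed by $I_w$ and by $h=g^{p^s}$. For $i\in\mathcal J$ let $Y_i$ be the set of the $p$ embeddings $M_i\to K^\sep$ which extend $\varphi|_{K_i}$. Both $I_w$ and $h$ act on $Y_i$.

The embedding $\varphi\colon K_i\to K_w^\nr$ induces an extension $w'$ of $w$ to $K_i$, and identifies $(K_i)_{w'}^\nr$ with $K_w^\nr$. By the choice of $M_i$, some $\psi_i\in Y_i$ has its image in $K_w^\nr$, that is, it is fixed by $I_w$. Further, $h$ is a $p$-element and $|Y_i|=p$, so $h^p$ acts trivially on $Y_i$. Because $E'$ is the full tensor product, $\varphi$ and the $\psi_i$ combine to an embedding $E'\to K^\sep$. Its image is fixed by $I_w$ and by $h^p=g^{p^{s+1}}$.
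\end{proof}

\begin{thm}
\label{general}
For every $a\geq0$ there is a union $L$ of finite separable extensions of $K$ of $p$-power degree such that:
\begin{enumerate}
\item[(a)] $L$ splits ${}_{p^a}\Br(K)$;
\item[(b)] if $\beta\in\Br(L/K)$, then $p^a\beta$ is unramified at every $w\in V$.
\end{enumerate}
\end{thm}

\begin{proof}
Starting from $E_0=K$, Proposition \ref{step} gives a tower $E_0\subseteq E_1\subseteq\cdots\subseteq E_a=L$ in which $E_s$ has level $s$ and $E_{s+1}$ splits ${}_p\Br(E_s)$. If $p^a\beta=0$, then by induction $p^{a-s}\beta$ is split by $E_s$. This proves (a).

Now let $\beta\in\Br(L/K)$. Its order is a power of $p$. Take $w\in V$, a $p$-element $g\in D_w$, and an embedding $\varphi\colon L\to K^\sep$ as in the definition of level $a$. Then $\varphi(L)$ lies in the subfield of $K_w^\nr$ fixed by $g^{p^a}$, so this subfield splits $\beta$. Therefore $\chi=\partial_w\beta$ is defined, and $\chi(g^{p^a})=0$. Thus $p^a\chi$ vanishes on all $p$-elements of $D_w$. A character of $p$-power order with this property is zero. Hence $\partial_w(p^a\beta)=0$.
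\end{proof}

\section{Function fields}

We first reduce the Main Theorem to prime powers. Suppose that for each prime power $p^a$ exactly dividing $n$ we have a field $L_p$ which satisfies the two inclusions for $p^a$ and is a union of extensions of $p$-power degree. Let $L$ be the compositum of the $L_p$. They are linearly disjoint, so $L/L_p$ is a union of extensions of degree prime to $p$. Hence
\[
\Br(L/K)=\bigoplus_{p\mid n}\Br(L_p/K),
\]
and $L$ satisfies the two inclusions for $n$. Every element of this group is killed by a power of $n$, which gives the last assertion of the theorem. It remains to choose, for $n=p^a$, a suitable set $V$ in Theorem \ref{general}.

\begin{proof}[Proof of Case (2) of the Main Theorem]
Let $V$ consist of the valuations at the points of codimension one of $X$. This set is admissible, and Theorems \ref{general} and \ref{purity} give the result.
\end{proof}

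In Case (1) we have to omit the fibers above $p$, where Lemma \ref{local} can fail. We compensate by adding finitely many valuations with finite residue field.

\begin{proof}[Proof of Case (1) of the Main Theorem]
Choose a ring $O$ of $S$-integers of $k$, with $p\in O^\times$, over which $C$ has a smooth projective model $\calX$. Let $V_0$ be the set of valuations at the points of codimension one of $\calX$.

The group $H^2(\calX,\mu_p)$ is finite, by proper base change and the finiteness of the cohomology of $O$ \cite[Ch.\ II]{Milne}. So ${}_p\Br(\calX)$ is finite. Consequently the $p$-primary part $P$ of $\Br(\calX)$ satisfies the descending chain condition on subgroups.

Let $W$ be the set of valuations on $K$ induced by the $k$-embeddings of $K$ into finite extensions $k'$ of the non-archimedean completions $k_v$. These valuations are discrete and have finite residue fields. By the chain condition there is a finite subset $V_1\subseteq W$ with
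\begin{equation}
\label{finite test}
\bigcap_{w\in V_1}\Ker\bigl(P\to\Br(K_w)\bigr)=\bigcap_{w\in W}\Ker\bigl(P\to\Br(K_w)\bigr).
\end{equation}
The set $V=V_0\cup V_1$ is admissible. Let $L$ be the field given by Theorem \ref{general}, take $\beta\in\Br(L/K)$, and put $\gamma=p^a\beta$. We must show that $\gamma\in\Sha(C)$.

Since $\gamma$ is unramified at all $w\in V_0$, Theorem \ref{purity} gives $\gamma\in P$. Since it is unramified at all $w\in V_1$, it is split by $K_w$ for these $w$. By (\ref{finite test}), the same holds for all $w\in W$.

Now let $v$ be a non-archimedean place and $k'/k_v$ a finite extension. The points of $C(k')$ lying over the generic point of $C$ are the $k$-embeddings $K\to k'$, so $\gamma$ vanishes at all of them. They are dense in $C(k')$, because the remaining points are countable in number, whereas every nonempty open subset of $C(k')$ is uncountable. Evaluation of $\gamma$ on $C(k')$ is locally constant. Therefore $\gamma$ vanishes at every closed point of $C_{k_v}$.

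A Brauer class on a smooth projective curve over a non-archimedean local field which vanishes at all closed points is zero. This is part of the duality theorem of Lichtenbaum \cite{Lichtenbaum}; see \cite{Saito} for positive characteristic. So $\gamma$ is zero in $\Br(C_{k_v})$. For archimedean $v$ the group $\Br(C_{k_v})$ is killed by $2$, and $\gamma$ has odd order. Hence $\gamma\in\Sha(C)$.
\end{proof}

\begin{exam}
\label{examples}
Let $n$ be odd and prime to the characteristic. Then ${}_n\Br(K)$ is an algebraic relative Brauer group for each of the following fields.
\begin{enumerate}
\item[(a)] $K=k(t)$, with $k$ a global field; for instance $\dbQ(t)$ or $\dbF_q(x,y)$. Here $\Br(\dbP^1_k)=\Br(k)$, so $\Sha(\dbP^1_k)=0$ by the Albert--Brauer--Hasse--Noether theorem.
\item[(b)] $K=k(C)$, where $k$ is global, $C(k)\neq\emptyset$, and the Tate--Shafarevich group of the Jacobian of $C$ has no $n$-torsion. If that group is finite, this excludes only finitely many prime factors of $n$.
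\item[(c)] $K=k(t_1,\ldots,t_m)$, where ${}_n\Br(k)=0$; for instance, $k$ algebraically closed or real closed. Apply Case (2) to $X=\dbP^m_k$.
\end{enumerate}
\end{exam}

\section{Abelian extensions and the case $p=2$}

For global fields the extension $L$ may be chosen abelian. This is no longer so for $k(t)$.

\begin{prop}
\label{no abelian}
Let $p$ be any prime, $k$ a number field containing a root of unity of order $p^2$, and $K=k(t)$. Then there is no abelian extension $L/K$ with $\Br(L/K)={}_p\Br(K)$.
\end{prop}

\begin{proof}
Suppose that $L$ exists. Replacing it by its maximal pro-$p$ subextension, we may assume that $\Gal(L/K)$ is a pro-$p$ group.

Suppose that this group has a character $\chi$ of order $p^2$. By Hilbert's irreducibility theorem there is $c\in k$ at which $\chi$ is unramified and specializes to a character of order $p^2$. The cyclic algebra $(\chi,t-c)$ is split by $L$ and has a residue of order $p^2$, a contradiction. Hence $L=K(\Delta^{1/p})$ for a subgroup $\Delta$ of $K^\times$ containing $(K^\times)^p$.

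For $a,b\in\Delta$, the symbol algebra $(a,b)_{p^2}$ is split by $L$, since both its slots become $p$-th powers there. So it is killed by $p$, that is,
\begin{equation}
\label{isotropy}
(a,b)_p=0\qquad\text{for all }a,b\in\Delta.
\end{equation}

Assume first that $w(a)\not\equiv0\pmod p$ for some $a\in\Delta$ and the valuation $w$ of some closed point of $\dbP^1_k$, with residue field $\kappa$. Then $\Delta$ is generated by $a$, by $(K^\times)^p$, and by its $w$-units. For a $w$-unit $u\in\Delta$, taking the residue of $(a,u)_p$ in (\ref{isotropy}) shows that $u$ is a $p$-th power in $K_w$. Thus $L$ embeds in $K_w(a^{1/p})$, whose residue field is $\kappa$. It follows that $\kappa$ splits ${}_p\Br(k)$. This is false, as one sees by taking a class with nonzero invariants at two finite places which split completely in $\kappa$.

Therefore all elements of $\Delta$ have divisors divisible by $p$, and so $\Delta\subseteq k^\times(K^\times)^p$. Take a quadratic extension $\kappa=k(\sqrt d)$. Choose $c\in\kappa^\times$ with valuations $1$ and $0$ at the two places above a split place of $k$, so that $c\notin k^\times(\kappa^\times)^p$. Write $c=g(\sqrt d)$ with $g\in k[t]$. The symbol $(g,t^2-d)_p$ has residue $c^{\pm1}$ at the point $t^2=d$. The extension $L/K$ is unramified at this point, and its residue field is generated over $\kappa$ by $p$-th roots of elements of $k^\times$. By Kummer theory, $c$ is not a $p$-th power in that field. So $L$ does not split this symbol, which is a contradiction.
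\end{proof}

\begin{rem}
The assumption that $p$ is odd enters our construction through Proposition \ref{subfield}. For $p=2$ the cone $Z$ is a hypersurface, and the proposition fails: a quadratic extension has no unramified place above any of its branch points. We do not know whether ${}_2\Br(\dbQ(t))$ is an algebraic relative Brauer group.
\end{rem}

\end{document}
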